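\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title[Flip Diameters of Polygon Dissections]{Flip Diameters of Polygon Dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flip graph of dissections of a convex polygon into $n$ faces, each an
$(m+2)$-gon, is shown to have diameter $2n-O(\sqrt n)$, uniformly in $m$.
This extends the Sleator--Tarjan--Thurston theorem, in asymptotic form, to every face size,
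and determines the asymptotic diameter of the slide graph of non-crossing trees.
The same method shows that forbidding monochromatic triangles in an alternately
colored $N$-gon raises the flip diameter from about $2N$ to between
$9N/4-O(\sqrt N)$ and $5N/2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The flip graph of triangulations of a convex $N$-gon has diameter $2N-10$ for $N>12$.
Sleator, Tarjan and Thurston~\cite{STT} proved this for large $N$ by hyperbolic geometry.
Dehornoy~\cite{De} gave a combinatorial proof of the lower bound $2N-O(\sqrt N)$, and
Pournin~\cite{Po} settled all $N>12$.

Much less is known when the faces are larger, or when some triangles are forbidden.
Dissections into $(m+2)$-gons encode $(m+1)$-ary trees, and are the facets of the generalized
cluster complexes of type $A$~\cite{FR}. Their flip graphs are connected~\cite{Sa} and
Hamiltonian~\cite{HHP}, and their mixing time has been studied~\cite{EF}, but the
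growth rate of the diameter does not seem to have been determined for any $m>1$.
For $m=2$ this is the diameter of the slide graph of non-crossing spanning trees on $N$ points
in convex position~\cite{AAH,NPTZ}; the best lower bound in the literature appears to be
$(11/7-o(1))N$~\cite{BDKUV}.
The flip graph of Propp's triangulations with no monochromatic triangle is also
connected~\cite{Sa} and, for $N\ge8$, Hamiltonian~\cite{AMV}. Its diameter was singled out as unknown by
Adin, Firer and Roichman~\cite{AFR}, who treated triangulations with no inner triangle.

This paper studies both problems by one elementary method. The flip graph of dissections into
$n$ faces is shown to have diameter $2n-O(\sqrt n)$ for every $m$ (Theorem~\ref{t.main}).
In particular, the slide graph has diameter $2N-O(\sqrt N)$ (Corollary~\ref{t.slides}).
For the Propp--Sagan graph the diameter lies between $9N/4-O(\sqrt N)$ and $5N/2$
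(Theorem~\ref{t.proper}). Thus the color restriction increases the leading coefficient;
the exact coefficient is not determined here.

A path between two dissections saves a step whenever it flips an initial chord directly into a final one.
Restricting such direct flips by their crossings is the idea behind the conflict graphs
of~\cite{BKUV,Do}. For the pairs used here, which are shifted zigzags in the spirit of~\cite{De,Po},
crossings alone still allow linearly many direct flips. The main step is to group these flips into
$O(\sqrt n)$ \emph{sweeps}, and to find inside each sweep other flips which pay for them.

\section{Basic Concepts}

All implied constants in this paper are absolute. Let $m,n\ge1$.

\begin{defn}
An \emph{$m$-dissection} of a convex $(mn+2)$-gon is a set of $n-1$ non-crossing chords which cut it
into $n$ faces, each an $(m+2)$-gon. The two faces at a chord form a $(2m+2)$-gon, in which the chord
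joins opposite vertices. A \emph{flip} replaces it by another chord joining opposite vertices of this
$(2m+2)$-gon, the \emph{cell} of the flip. The resulting graph on all $m$-dissections is denoted $\Gamma_{m,n}$.
\end{defn}

\begin{observation}\label{t.residue}
A chord of an $m$-dissection cuts the boundary into two arcs of lengths $\equiv1\pmod m$.
Conversely, any set of non-crossing chords with this property extends to an $m$-dissection.
\end{observation}

\begin{claim}\label{t.run}
In an $m$-dissection, any $r\le mn$ consecutive vertices are met by at least $r/m-1$ chords.
\end{claim}

\begin{proof}
Suppose that they are met by $c$ chords. The faces containing these vertices are connected to each other across
those $c$ chords, so their union is a polygon with at most $(c+1)m+2$ vertices.
It contains the $r$ given vertices and their two neighbors on the boundary.
\end{proof}

\begin{defn}
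Color the vertices $1,\dots,N$ of a convex polygon black and white alternately, starting with black.
A triangulation is \emph{proper} if it has no monochromatic triangle.
The subgraph of $\Gamma_{1,N-2}$ induced by the proper triangulations is denoted $\Sigma_N$.
\end{defn}

Let $N=2n+2$, and call a chord with ends of different colors a \emph{rung}. Each triangle of a proper
triangulation has exactly one monochromatic side. Hence the rungs form a $2$-dissection, and each of its $n$
quadrangles contains either a black or a white \emph{diagonal}~\cite[\S2]{Sa}.

\begin{observation}\label{t.two-two}
The cell of a flip in $\Sigma_{2n+2}$ has two vertices of each color. The flip is either a \emph{rung flip},
which replaces a rung by a rung, or a \emph{switch}, which replaces a diagonal by one of the other color.
\end{observation}

\section{Direct Flips}\label{s.direct}

\subsection{Ladders}

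Draw the polygon with its vertices in two horizontal rows, so that the boundary runs along the top row and returns
along the bottom row. Write $t_p$ and $s_q$ for the top vertex with abscissa $p$ and the bottom vertex with abscissa $q$.
A \emph{cross chord} is a chord $\gamma=t_ps_q$; we write $\gamma=[p,q]$, $\tp\gamma=p$ and $\bt\gamma=q$.
It cuts the polygon into a left part and a right part. Set $[p,q]\preceq[p',q']$ if $p\le p'$ and $q\le q'$.
Two cross chords are comparable if and only if they do not cross.

\begin{defn}
Let $T,T'$ be $m$-dissections and let $\delta\ge50$. Two chains of cross chords, $\cA\subseteq T\setminus T'$ and
$\cB\subseteq T'\setminus T$, are \emph{$\delta$-ladders} if any two consecutive members of $\cB$ bound a common face of $T'$, and
$$
|\bt\alpha-\tp\alpha|\le3\quad(\alpha\in\cA),\qquad |\bt\beta-\tp\beta-\delta|\le3\quad(\beta\in\cB).
$$
\end{defn}

For the rest of this section, fix $\delta$-ladders and an arbitrary path of flips from $T$ to $T'$.
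A \emph{moment} is one of the successive dissections on this path.

\begin{defn}
The \emph{departure} of $\alpha\in\cA$ is the first flip which removes $\alpha$.
The \emph{arrival} of $\beta\in\cB$ is the last flip which inserts $\beta$.
A flip is \emph{extra} if it is not a departure, and \emph{direct} if it is both a departure and an arrival.
\end{defn}

A direct flip $\phi$ replaces some $\alpha_\phi\in\cA$ by some $\beta_\phi\in\cB$. These chords cross, so the slope conditions give
\begin{equation}\label{e.cross}
\tp\beta_\phi<\tp\alpha_\phi,\qquad \bt\alpha_\phi<\bt\beta_\phi.
\end{equation}
The \emph{wall} of $\phi$ is $\alpha_\phi$ at all moments before $\phi$, and $\beta_\phi$ at all moments after it.
The wall is always present. Thus every other flip is either \emph{left of $\phi$} or \emph{right of $\phi$},
according to the side of the current wall on which its cell lies.

\begin{lemma}\label{t.order}
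Let $\phi,\psi$ be direct flips with $\alpha_\phi\prec\alpha_\psi$.
\begin{itemize}
\item[(a)] If $\phi$ is performed before $\psi$, then $\beta_\phi\preceq\alpha_\psi$. Otherwise $\alpha_\phi\preceq\beta_\psi$.
\item[(b)] $\beta_\phi\prec\beta_\psi$, and no flip is both left of $\phi$ and right of $\psi$.
\item[(c)] The arrival of $\beta\in\cB$ is left of $\phi$ if $\beta\prec\beta_\phi$, and right of $\phi$ if $\beta\succ\beta_\phi$.
This holds for every direct flip $\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\phi$ comes first, then $\beta_\phi$ and $\alpha_\psi$ are present together, hence comparable.
Since $\tp\beta_\phi<\tp\alpha_\phi\le\tp\alpha_\psi$, we get $\beta_\phi\preceq\alpha_\psi$.
Therefore $\bt\beta_\phi\le\bt\alpha_\psi<\bt\beta_\psi$, and $\beta_\phi\prec\beta_\psi$.

If $\psi$ comes first, then $\alpha_\phi$ and $\beta_\psi$ are comparable and
$\bt\alpha_\phi\le\bt\alpha_\psi<\bt\beta_\psi$, so $\alpha_\phi\preceq\beta_\psi$.
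Therefore $\tp\beta_\phi<\tp\alpha_\phi\le\tp\beta_\psi$, and again $\beta_\phi\prec\beta_\psi$.
In both cases the wall of $\phi$ is at all times to the left of the wall of $\psi$. This proves (a) and (b).

Just after its arrival, $\beta$ is comparable with the wall of $\phi$. If $\beta\prec\beta_\phi$ then
$\tp\beta<\tp\alpha_\phi$, and if $\beta\succ\beta_\phi$ then $\bt\beta>\bt\alpha_\phi$.
So $\beta$ lies on the asserted side of either possible wall, and so does the cell of its arrival.
\end{proof}

The direct flips are thus linearly ordered from left to right.

\subsection{Sweeps}

\begin{defn}
A \emph{sweep} is a nonempty interval $S$ in this order such that
\begin{itemize}
\item[(i)] its flips are performed from right to left (a \emph{leftward} sweep) or from left to right; and
\item[(ii)] the chord inserted by its last flip crosses the chord removed by its first flip.
\end{itemize}
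Let $\cB_S$ consist of the members of $\cB$ between the chords inserted by the two extreme flips of $S$, inclusive.
Let $F_S$ consist of all flips which are right of the leftmost flip of $S$ and left of the rightmost one.
\end{defn}

\begin{lemma}\label{t.partition}
If the abscissae $\tp\alpha$ $(\alpha\in\cA)$ lie in an interval of length $n$, then the direct flips can be
partitioned into at most $8n/\delta+2$ sweeps.
\end{lemma}

\begin{proof}
Group the direct flips $\phi$ into at most $4n/\delta+1$ blocks, in each of which $\tp\alpha_\phi$ varies by at most
$\delta/4$. Then $\bt\alpha_\phi$ varies in a block by at most $\delta/4+6<\delta/2-6$.
Call $\phi$ \emph{high} if $\tp\alpha_\phi-\tp\beta_\phi\le\delta/2$, and \emph{low} otherwise.
A high flip satisfies $\bt\beta_\phi-\bt\alpha_\phi\ge\delta/2-6$.

Let $\phi,\psi$ lie in one block, with $\alpha_\phi\prec\alpha_\psi$, and apply Lemma~\ref{t.order}(a).
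If $\phi$ comes first, then $\bt\beta_\phi\le\bt\alpha_\psi$, so $\phi$ is low.
If $\psi$ comes first, then $\tp\beta_\psi\ge\tp\alpha_\phi$, so $\psi$ is high.
Hence, read from left to right, a block consists of low flips in increasing order of time, followed by high flips in
decreasing order of time.

It remains to check (ii) for each of these two groups. If $\phi,\psi$ are both high, then
$\tp\beta_\phi<\tp\alpha_\psi$ and $\bt\beta_\phi\ge\bt\alpha_\phi+\delta/2-6>\bt\alpha_\psi$, so $\beta_\phi$ crosses $\alpha_\psi$.
If both are low, then $\tp\beta_\psi<\tp\alpha_\psi-\delta/2<\tp\alpha_\phi$ and $\bt\beta_\psi>\bt\alpha_\phi$,
so $\beta_\psi$ crosses $\alpha_\phi$.
\end{proof}

Fix such a partition. By Lemma~\ref{t.order}(b) and (c),

\begin{corollary}\label{t.count}
The sets $\cB_S$ are pairwise disjoint, and so are the sets $F_S$.
The arrival of a non-extreme member of $\cB_S$ belongs to $F_S$.
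The arrival of a member of $\cB$ which lies in no $\cB_S$ is extra, and belongs to no $F_S$.
\end{corollary}

\subsection{Inner Chords}\label{s.inner}

Let $S$ be a leftward sweep, with first flip $\phi$ and last flip $\omega$. Denote
$$
x_*:=\bt\alpha_\phi,\qquad y_*:=\bt\beta_\omega .
$$
Condition (ii) says that $x_*<y_*$. Together with~(\ref{e.cross}), this gives

\begin{observation}\label{t.crossing}
Every cross chord $\gamma$ with $\beta_\omega\preceq\gamma\preceq\beta_\phi$ crosses $\alpha_\phi$.
In particular $\gamma\notin\cA$, and $\beta_\phi$ is the first member of $\cB_S$ to arrive.
\end{observation}

\begin{defn}
A chord $\gamma\notin\cA$ is \emph{inner} if it has an endpoint strictly to the right of $\beta_\omega$ and, at some moment after $\phi$,
it is present, lies between the current walls of $\omega$ and $\phi$, and is not a member of $\cB$ which has already arrived.
\end{defn}

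\begin{lemma}\label{t.inner}
After such a moment $\gamma$ is removed, and the next flip which removes it is an extra flip in $F_S$.
\end{lemma}

\begin{proof}
If $\gamma\notin T'$, it must be removed. If $\gamma\in T'$, then it lies between $\beta_\omega$ and $\beta_\phi$, so $\gamma\in\cB$.
Its last insertion is still to come, so again it must be removed.

As long as $\gamma$ is present, it stays to the left of $\beta_\phi$. It also stays to the right of the wall of $\omega$:
if it survives $\omega$, then it does not cross $\beta_\omega$ and has an endpoint strictly to the right of $\beta_\omega$.
The flip which removes it is therefore in $F_S$, and is extra since $\gamma\notin\cA$.
\end{proof}

The segment joining the bottom ends of $\alpha_\psi$ and $\beta_\psi$ is called the \emph{base} of the direct flip $\psi$.
In both applications below, the base is always a side of the cell.
Let $Y$ be the set of bottom vertices strictly between $y_*$ and $\bt\beta_\phi$. Call a chord \emph{old} if it is
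present just after $\phi$ and has an endpoint in $Y$. The base of $\phi$ separates $Y$ from the top row. Hence

\begin{observation}\label{t.old}
Suppose that the base of $\phi$ is a side of its cell. Then every old chord is inner, and joins two bottom vertices with abscissae at least $x_*$.
\end{observation}

\section{Dissections: Diameter}

\begin{theorem}\label{t.main}
There is an absolute constant $C$ such that, for all $m,n\ge1$,
$$
2n-C\sqrt n\ \le\ \diam(\Gamma_{m,n})\ \le\ 2n-2.
$$
\end{theorem}

For $m=1$ the lower bound is that of~\cite{De}, and the exact value is known~\cite{STT,Po}.

\subsection{Diameter: Upper Bound}

This is the standard fan argument~\cite{STT,Sa}. Fix a vertex $v$. If some chord misses $v$, then some face at $v$ has a side
which is a chord missing $v$, and this chord can be flipped into one through $v$. So at most $n-1$ flips lead from any
dissection to the unique one all of whose chords contain $v$.

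\subsection{Diameter: Lower Bound}

We may assume that $n$ is large. Let $\delta:=\lceil\sqrt n\,\rceil$ and $M:=\lfloor(n-\delta-2)/2\rfloor$.
Place the top vertices at the points of $\frac1m\bbz$ between $-1$ and $M$, and the bottom vertices at the points of
$\frac1m\bbz$ between $0$ and $n-M-1$, inclusive. This gives $mn+2$ vertices.
With $(a,b)$ ranging over the pairs of integers with $0\le a\le b\le M$ and $b-a\le1$, define
$$
\cA:=\{[a,b]\},\qquad \cB:=\Big\{\Big[a-\frac1m,\ b+\delta+\frac1m\Big]\Big\}.
$$
The boundary arc to the left of $[p,q]$ has length $m(p+q+1)+1$. By Observation~\ref{t.residue}, $\cA$ and $\cB$ extend to
$m$-dissections $T$ and $T'$; choose any extensions. Each member of either chain crosses a member of the other.

Two consecutive members of $\cB$ bound either an \emph{upper face}, which has $m$ boundary edges in the top row and a single bottom vertex,
or a \emph{lower face}, which has $m$ boundary edges in the bottom row and a single top vertex. Upper and lower faces alternate.
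Thus $\cA$ and $\cB$ are $\delta$-ladders. Fix a path from $T$ to $T'$, and partition its direct flips into sweeps.

The shifts by $1/m$ are chosen for the sake of the following claim.

\begin{claim}\label{t.base}
The base of every direct flip is a side of its cell.
\end{claim}

\begin{proof}
Let the base be $s_xs_y$, and let $k$ be the number of sides of the cell along the bottom row from $s_x$ to $s_y$.
These vertices are neighboring ends of two different long diagonals of a $(2m+2)$-gon, so $1\le k\le m$.
By Observation~\ref{t.residue}, $k\equiv m(y-x)\equiv1\pmod m$. Hence $k=1$.
\end{proof}

\begin{lemma}\label{t.sweep1}
For every sweep $S$, the set $F_S$ contains at least $|\cB_S|-5$ extra flips.
\end{lemma}

\begin{proof}
The half-turn $t_p\leftrightarrow s_{-p}$ preserves the patterns of both ladders, and the argument will not refer to their ends.
We may therefore assume that $S$ is leftward, and use the notation of Subsection~\ref{s.inner}.
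Suppose that $T'$ has $u$ upper faces and $l$ lower faces between $\beta_\omega$ and $\beta_\phi$, so that $|\cB_S|=u+l+1$.

If $l>0$ then $|Y|=lm-1$. By Claim~\ref{t.run} there are at least $l-2$ old chords, and by
Observation~\ref{t.old} and Lemma~\ref{t.inner} they are removed by extra flips in $F_S$. It remains to find $u-2$ further extra flips in $F_S$.

Define \emph{records} $\beta^0\succ\beta^1\succ\dots\succ\beta^r$ as follows. Let $\beta^0:=\beta_\phi$. Let $\beta^i$ be the first to
arrive among the members of $\cB_S$ to the left of $\beta^{i-1}$, and stop at $\beta^r=\beta_\omega$.
By Observation~\ref{t.crossing} the records arrive in this order.
Let $Q_i$ be the polygon between $\beta^i$ and $\beta^{i-1}$, and suppose that it consists of $u_i$ upper and $l_i$ lower faces of $T'$.

Consider the moment just after the arrival of $\beta^i$. Both $\beta^i$ and $\beta^{i-1}$ are present, and $Q_i$ is dissected by $u_i+l_i-1$ chords.
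The chord $\beta^i$ is weakly to the right of the wall of $\omega$, since $\bt\beta^i\ge y_*>\bt\alpha_\omega$.
No member of $\cB$ inside $Q_i$ has arrived yet, and no member of $\cA$ lies in $Q_i$, by Observation~\ref{t.crossing}.
Hence all these $u_i+l_i-1$ chords are inner.

\smallskip
\noindent{\bf Case (a).} $l_i\ge1$.

\noindent The bottom side of $Q_i$ consists of $l_im$ boundary edges. If $c\ge1$ of the chords inside $Q_i$ have both ends in the bottom row,
then they cut off $c$ faces and span at least $cm+1$ of these edges. So $c\le l_i-1$, and at least $u_i$ of the chords have an endpoint in the top row.
They are not old, and Lemma~\ref{t.inner} gives $u_i$ further extra flips in $F_S$.

\smallskip
\noindent{\bf Case (b).} $l_i=0$.

\noindent Then $Q_i$ is a single upper face. Let $s_y$ be its bottom vertex; different indices $i$ in this case have different values of $y$.
Discard the index, if any, with $y=y_*$. For the others, the arrival $\psi$ of $\beta^i$ belongs to $F_S$.

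Suppose that $\psi$ is extra. The face $Q_i$ is one of the two faces which it creates, so the chord that it removes ends at a vertex of $Q_i$ not on $\beta^i$.
This vertex is in the top row, so the chord is not old. The chord crosses a record, so it is not one of the chords of Case (a) either. We count the flip $\psi$ itself.

Otherwise $\psi$ is direct, with base $s_xs_y$, where $\bt\alpha_\omega\le x\le x_*$. Only one member of $\cA$ besides $\alpha_\phi$ can end at $s_{x_*}$,
so after discarding one more index we have $x<x_*<y_*<y$. By Claim~\ref{t.base}, $s_xs_y$ is present just after $\psi$, and so it is an inner chord.
It is not old since $x<x_*$, it has no endpoint in the top row, and it determines $y$. We count the flip which removes it.

\smallskip
The flips counted are all distinct, and there are at least $\sum_iu_i-2=u-2$ of them.
\end{proof}

The path contains $|\cA|$ departures. By Lemmas~\ref{t.partition} and~\ref{t.sweep1} and Corollary~\ref{t.count}, it also contains
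at least $|\cB|-5(8n/\delta+2)$ extra flips. Since $|\cA|=|\cB|=2M+1\ge n-\delta-2$, its length is at least
$$
2n-2\delta-\frac{40n}{\delta}-14=2n-O(\sqrt n).
$$
This completes the proof of Theorem~\ref{t.main}. \qed

\subsection{Slides of Non-Crossing Trees}

Let $uv$ and $vw$ be edges of a non-crossing spanning tree on $N$ points in convex position.
Replacing $uv$ by $uw$ is a \emph{slide}, provided that the resulting tree is non-crossing.

\begin{corollary}\label{t.slides}
The graph of slides on these trees has diameter $2N-O(\sqrt N)$.
\end{corollary}

\begin{proof}
We use a classical bijection. Color the given points black, and insert a white point between any two consecutive ones.
The black diagonals of the faces of a $2$-dissection form a non-crossing spanning tree on the black points.
Conversely, such a tree cuts the $2N$-gon into regions with one white point each, and joining this point to all black points of its region recovers the dissection.

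Two faces share a chord if and only if their black diagonals $uv$, $vw$ are consecutive edges at a vertex $v$,
and this is exactly the condition for $uv$ to slide along $vw$. The three $2$-dissections of the resulting hexagon correspond to the three pairs
of sides of the triangle $uvw$. Thus the slide graph is isomorphic to $\Gamma_{2,N-1}$, and Theorem~\ref{t.main} applies.
\end{proof}

\section{Proper Triangulations: Diameter}

\begin{theorem}\label{t.proper}
There is an absolute constant $C$ such that, for all $N\ge4$,
$$
\frac94N-C\sqrt N\ \le\ \diam(\Sigma_N)\ \le\ \frac52N.
$$
\end{theorem}

\subsection{Diameter: Upper Bound}

Let $N=2n+2$, let $T$ be a proper triangulation with $a(T)$ black diagonals, and let $v$ be a black vertex.
We transform $T$ into the fan at $v$. First, switch every white diagonal in a quadrangle containing $v$.
Then, as long as possible, choose a rung $bw$, with $b$ black, which separates a quadrangle containing $v$ from a quadrangle $Q$ not containing $v$.
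Switch the diagonal of $Q$ if it is black, so that it becomes a white diagonal $ww'$. Flip $bw$ into $vw'$, and switch $ww'$.
These flips stay in $\Sigma_N$, and they increase by one the number of quadrangles containing $v$, all of which again have black diagonals.

Each white diagonal of $T$ costs at most two flips, and each black one at most three. Hence
$$
\operatorname{dist}(T,T')\le4n+a(T)+a(T').
$$
Using a white vertex instead, we get the bound $6n-a(T)-a(T')$. The smaller of the two is at most $5n$.

Let $N=2n+1$, and let $e$ be the boundary edge with two black ends. Attach to $e$ a triangle with a new white vertex, so that $e$ becomes a black diagonal.
If $v$ is an end of $e$, then the above procedure never flips $e$. If $v$ is a white vertex of the original polygon, then the procedure switches $e$
only once its quadrangle contains $v$. The sides of this quadrangle which miss $v$ are boundary edges, so the switch can be omitted without affecting the other steps.
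In both cases we reach the fan at $v$ of the original polygon, and the bound $5n$ follows as before.

\subsection{Diameter: Lower Bound}

For odd $N$, contracting $e$ maps $\Sigma_N$ onto $\Sigma_{N-1}$, and maps adjacent triangulations to adjacent or equal ones (compare~\cite{De,Po}).
So it suffices to treat large even $N=2n+2$.

Let $\delta$ be an even integer with $|\delta-\sqrt n|\le1$. Take the vertices $t_0,\dots,t_n$ and $s_0,\dots,s_n$, where $t_i$ is black for even $i$ and $s_i$ is black for odd $i$.
Let $T=\cA$ consist of the rungs $[i,i]$, $0<i<n$, and of the $n$ black diagonals $[b,b\pm1]$, $b$ even.
Let $\cB$ consist of the rungs $[i,i+\delta]$, $0\le i\le n-\delta$, and of the $n-\delta$ white diagonals $[w,w+\delta\pm1]$, $w$ odd, which lie between them.
Extend $\cB$ to a proper triangulation $T'$ with white diagonals only. Then $\cA$ and $\cB$ are $\delta$-ladders, with $m=1$.
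The cell of a flip is now a quadrangle, so the base of a direct flip is one of its sides.

Fix a path of length $L$ from $T$ to $T'$ in $\Sigma_N$, and partition its direct flips into sweeps.

\begin{defn}
The \emph{weight} of a rung flip is $1$, that of a switch from black to white is $2$, and that of a switch from white to black is $0$.
\end{defn}

The number of white diagonals grows from $0$ to $n$, so the total weight of the path is $L+n$.
The departures have total weight $3n-1$, and the arrivals have total weight $3(n-\delta)+1$.
Let $\ell_S$ be the number of white diagonals in $\cB_S$. The arrivals of the members of $\cB_S$ have total weight at most $3\ell_S+1$.

\begin{lemma}\label{t.sweep2}
For every sweep $S$, the extra flips in $F_S$ have total weight at least $\frac52\ell_S-O(1)$.
\end{lemma}

\begin{proof}
The half-turn $t_p\leftrightarrow s_{1-p}$ preserves the colors and the patterns of both ladders, so we may assume that $S$ is leftward.
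Suppose that $d$ of the flips in $S$ are switches. By Corollary~\ref{t.count}, at least $\ell_S-d-2$ arrivals of white diagonals are extra flips in $F_S$, each of weight $2$.
Also $|Y|\ge\ell_S-O(1)$. Applying Claim~\ref{t.run} to the $2$-dissection formed by the rungs, we get $\ell_S/2-O(1)$ old rungs.
Each inner rung is removed by an extra flip in $F_S$, of weight $1$. It therefore suffices to find $2d-O(1)$ inner rungs which are not old.

Discard the switches in $S$ which remove a chord ending at $s_{x_*}$ or insert a chord ending at $s_{y_*}$. There are at most four of them.
Let $\theta_1,\dots,\theta_k$ be the remaining ones, in order of time, and write
$$
\alpha_{\theta_i}=[b_i,x_i],\qquad\beta_{\theta_i}=[w_i,y_i].
$$
Here $b_i$ is even and $w_i$ is odd. By~(\ref{e.cross}) and Lemma~\ref{t.order},
\begin{equation}\label{e.ineq}
\begin{gathered}
b_{i+1}<w_i<b_i,\qquad w_i\le x_i,\qquad y_i\le b_i+\delta,\\
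x_{i+1}\le x_i<x_*<y_*<y_{i+1}\le y_i .
\end{gathered}
\end{equation}
Three of the sides of the cell of $\theta_i$ are the rungs
$$
\lambda_i:=[w_i,x_i],\qquad\rho_i:=[b_i,y_i],\qquad\sigma_i:=s_{x_i}s_{y_i}.
$$
Call a rung \emph{foreign} if it is not in $\cA\cup\cB$. Since $y_i-x_i\ge3$, the rung $\lambda_i$ is foreign if and only if $x_i>w_i$,
and $\rho_i$ is foreign if and only if $y_i<b_i+\delta$.

For each $i<k$, select the following rungs:
\begin{itemize}
\item[1.] $\rho_i$, if it is foreign;
\item[2.] $\lambda_{i+1}$, if it is foreign;
\item[3.] $\sigma_i$, if $\sigma_i\ne\sigma_{i+1}$;
\item[4.] the rung provided by Claim~\ref{t.further} below, if neither $\rho_i$ nor $\lambda_{i+1}$ is foreign.
\end{itemize}
If $\sigma_i=\sigma_{i+1}$, then $y_i=y_{i+1}<b_i+\delta$ and $x_{i+1}=x_i>w_{i+1}$, so both $\rho_i$ and $\lambda_{i+1}$ are foreign.
It follows that at least two rungs are selected for each $i$.

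\begin{claim}\label{t.further}
Suppose that neither $\rho_i$ nor $\lambda_{i+1}$ is foreign. Then, at some moment between $\theta_i$ and $\theta_{i+1}$, the polygon between
$\alpha_{\theta_{i+1}}$ and $\beta_{\theta_i}$ contains a foreign rung of one of the following types:
\begin{itemize}
\item[(i)] a rung with an endpoint in the top row, other than $\lambda_i$ and $\rho_{i+1}$;
\item[(ii)] a rung $s_ps_q$ with $x_{i+1}<p\le x_i$ and $y_{i+1}\le q<y_i$.
\end{itemize}
\end{claim}

The claim is proved in the Appendix (Section~\ref{s.appendix}).

The selected rungs are all distinct. Indeed, the top endpoints of a rung of type (i) have abscissae between $b_{i+1}$ and $w_i$.
These intervals are disjoint for different $i$, and the $i$-th one contains the top end of no $\lambda_j$ or $\rho_j$ except $\lambda_i$ and $\rho_{i+1}$.
A rung of type (ii) determines $i$ through $p$. It differs from $\sigma_j$ for $j\le i$ since $q<y_j$, and for $j>i$ since $p>x_j$.
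The selected bases are distinct because $x_i$ and $y_i$ are monotone in $i$.

Each selected rung is foreign, and is present between $\alpha_\omega$ and $\beta_\phi$ at a moment after $\phi$ and before $\omega$.
If it has an endpoint in the top row, then this endpoint has abscissa at least $\tp\alpha_\omega>\tp\beta_\omega$.
Otherwise its ends have abscissae less than $x_*$ and greater than $y_*$, respectively.
In either case it is inner and, by Observation~\ref{t.old}, not old.
We have found $2(k-1)\ge2d-10$ such rungs.
\end{proof}

By Corollary~\ref{t.count} and Lemmas~\ref{t.partition} and~\ref{t.sweep2},
$$
L+n\ \ge\ (3n-1)+(3(n-\delta)+1)-\sum_S\Big(\frac{\ell_S}{2}+O(1)\Big),
$$
that is,
\begin{equation}\label{e.final}
L\ \ge\ 5n-\frac12\sum_S\ell_S-O(\sqrt n).
\end{equation}
The sets $\cB_S$ are disjoint, so $\sum_S\ell_S\le n$ and $L\ge\frac92n-O(\sqrt n)$.
This completes the proof of Theorem~\ref{t.proper}. \qed

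\section{Final Remarks}

Corollary~\ref{t.slides} separates slides from the more general \emph{rotations} of non-crossing trees, in which the old and the new edge need only share an endpoint.
In convex position the rotation graph has diameter at most $\frac74(N-1)$~\cite{ADV}.

The error term in Theorem~\ref{t.main} has two sources: the ends of the ladders cost $O(\delta)$ flips, and each of the $O(n/\delta)$ sweeps costs $O(1)$.
We do not know whether $2n-\diam(\Gamma_{m,n})$ is bounded for $m>1$, as it is for $m=1$.

By~(\ref{e.final}), the upper bound in Theorem~\ref{t.proper} is asymptotically sharp for paths between the two triangulations above
whose sweeps satisfy $\sum_S\ell_S=o(n)$. The whole gap between $9/4$ and $5/2$ thus comes from long sweeps.
Whether $\diam(\Sigma_N)=(5/2-o(1))N$ remains open.

\section{Appendix: Proof of Claim~\ref{t.further}}\label{s.appendix}

Denote $b:=b_{i+1}$, and let $Z$ be the polygon between $\alpha_{\theta_{i+1}}$ and $\beta_{\theta_i}$.
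These two chords are present at all moments between $\theta_i$ and $\theta_{i+1}$, and only such moments are considered below.
By assumption, $x_{i+1}=w_{i+1}<b$ and $y_i=b_i+\delta\ge b+\delta+2$.

Suppose that no rung of type (i) ever occurs. Then the only possible rungs in $Z$ with an endpoint in the top row are $\lambda_i$, $\rho_{i+1}$,
and rungs of the forms $[j,j]$ and $[j,j+\delta]$.
The boundary edge $t_bt_{b+1}$ is a side of $Z$. Let $z$ be the third vertex of the current triangle on this edge.

\smallskip
\noindent{\bf Case (a).} $z$ is white.

\noindent Since $t_{b-1}$ is not in $Z$, the segment $t_bz$ is a rung. Hence $z$ is one of $s_b$, $s_{b+\delta}$, $s_{y_{i+1}}$.

\smallskip
\noindent{\bf Case (b).} $z$ is black and $z\ne t_{b+2}$.

\noindent Then $t_{b+1}z$ is a rung. Hence $z$ is one of $s_{b+1}$, $s_{b+1+\delta}$, $s_{x_i}$.

\smallskip
\noindent{\bf Case (c).} $z=t_{b+2}$.

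\noindent Then $b+2<w_i$, and the second triangle on the black diagonal $t_bt_{b+2}$ has a white vertex $z'$ in $Z$.
As in Case (a), $z'$ is one of $s_b$, $s_{b+\delta}$, $s_{y_{i+1}}$. On the other hand, $t_{b+2}z'$ is a rung, so $z'$ is $s_{b+2}$ or $s_{b+2+\delta}$.
This is impossible, since~(\ref{e.ineq}) gives $b+2<w_i<y_{i+1}\le b+\delta$.

\smallskip
Thus $z$ is always a bottom vertex, and its abscissa lies in one of the sets
$$
P:=\{b,\ b+1,\ x_i\},\qquad Q:=\{y_{i+1},\ b+\delta,\ b+\delta+1\}.
$$
By~(\ref{e.ineq}) and our assumption, $x_{i+1}<p\le x_i<y_{i+1}\le q<y_i$ for all $p\in P$ and $q\in Q$.

Just after $\theta_i$, the rung $\lambda_i$ is present and $t_bt_{b+1}$ is to its left, so the abscissa of $z$ is in $P$.
Just before $\theta_{i+1}$, the rung $\rho_{i+1}$ is present and $t_bt_{b+1}$ is to its right, so the abscissa of $z$ is in $Q$.
Some flip in between therefore changes $z$ from $s_p$ to $s_q$, with $p\in P$ and $q\in Q$.
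Its cell has the vertices $t_b,t_{b+1},s_q,s_p$, and $s_ps_q$ is one of its sides.
By Observation~\ref{t.two-two}, $s_p$ and $s_q$ have different colors. They are not neighbors on the boundary, since $p<x_*<y_*<q$.
Hence $s_ps_q$ is a rung of type (ii). \qed

\begin{thebibliography}{99}

\bibitem{AMV} R.~Acharya, T.~M\"utze and F.~Verciani, \emph{Flips in colorful triangulations}, arXiv:2406.03783.

\bibitem{AFR} R.~M.~Adin, M.~Firer and Y.~Roichman, \emph{Triangle-free triangulations}, arXiv:0901.4299.

\bibitem{AAH} O.~Aichholzer, F.~Aurenhammer and F.~Hurtado, \emph{Sequences of spanning trees and a fixed tree theorem}, Comput. Geom. 21 (2002), 3--20.

\bibitem{ADV} O.~Aichholzer, J.~Dorfer and B.~Vogtenhuber, \emph{Constrained flips in plane spanning trees}, arXiv:2508.15520.

\bibitem{BDKUV} H.~B.~Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt and B.~Vogtenhuber, \emph{Flip distance of non-crossing spanning trees: NP-hardness and improved bounds}, arXiv:2603.22262.

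\bibitem{BKUV} H.~B.~Bjerkevik, L.~Kleist, T.~Ueckerdt and B.~Vogtenhuber, \emph{Flipping non-crossing spanning trees}, Proc. SODA 2025.

\bibitem{De} P.~Dehornoy, \emph{On the rotation distance between binary trees}, Adv. Math. 223 (2010), 1316--1355.

\bibitem{Do} J.~Dorfer, \emph{Flip distance between triangulations of convex polygons is NP-complete}, arXiv:2602.22874.

\bibitem{EF} D.~Eppstein and D.~Frishberg, \emph{Improved mixing for the convex polygon triangulation flip walk}, arXiv:2207.09972.

\bibitem{FR} S.~Fomin and N.~Reading, \emph{Generalized cluster complexes and Coxeter combinatorics}, Int. Math. Res. Not. 2005, no.~44, 2709--2757.

\bibitem{HHP} C.~Huemer, F.~Hurtado and J.~Pfeifle, \emph{The rotation graph of $k$-ary trees is Hamiltonian}, Inform. Process. Lett. 109 (2008), 124--129.

\bibitem{NPTZ} T.~L.~Nichols, A.~Pilz, C.~D.~T\'oth and A.~N.~Zehmakan, \emph{Transition operations over plane trees}, arXiv:1810.02839.

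\bibitem{Po} L.~Pournin, \emph{The diameter of associahedra}, Adv. Math. 259 (2014), 13--42.

\bibitem{Sa} B.~E.~Sagan, \emph{Proper partitions of a polygon and $k$-Catalan numbers}, arXiv:math/0407280.

\bibitem{STT} D.~D.~Sleator, R.~E.~Tarjan and W.~P.~Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. 1 (1988), 647--681.

\end{thebibliography}

\end{document}
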